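\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Tr}{\hat{T}}
\newcommand{\boL}{\mathcal{L}}
\newcommand{\boN}{\mathcal{N}}
\newcommand{\boF}{\mathcal{F}}
\newcommand{\boB}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Birkhoff sums and independent sums]{Comparison of Birkhoff sums with independent sums for Gibbs-Markov maps under optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an observable $f$ of a mixing Gibbs-Markov map whose local
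Lipschitz constants have a finite logarithmic moment. If $f\notin L^2$, we
show that the Kolmogorov distance between the Birkhoff sums of $f$ and the
sums of independent copies of $f$ tends to zero, with no assumption on the
tails of $f$. If $f\in L^2$, we prove the usual alternative between the
central limit theorem and bounded coboundaries. The logarithmic condition is
optimal in both cases. This strengthens a theorem of Gou\"ezel, which
requires a moment of positive order and compares the two sums only when one
of them converges along the whole sequence. The proof goes through a coupling
of the trajectories, which also answers a question of Kocheim, P\"uhringer
and Zweim\"uller on functional limit theorems.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $T$ be a mixing Gibbs-Markov map of a probability space $(X,m)$, with
partition $\alpha$. For a function $f$ on $X$, write
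$S_nf=\sum_{k=0}^{n-1}f\circ T^k$, and let $Df(a)$ be the Lipschitz constant
of $f$ on $a\in\alpha$. When $f$ has infinite variance, one expects $S_nf$ to
behave like a sum of $n$ independent copies of $f$. This paper shows that it
does so in a uniform sense, and determines how much regularity is needed.

Aaronson and Denker \cite{AD01a,AD01b} proved limit theorems for $S_nf$ when
$Df$ is bounded and the law of $f$ lies in a domain of attraction. Gou\"ezel
\cite[Theorem 1.5]{Gou10} then showed that, if $f\notin L^2$ and
\begin{equation}\label{eq:power}
\sum_{a\in\alpha}m(a)Df(a)^\eta<\infty\quad\text{for some }\eta>0,
\end{equation}
the sequence $(S_nf-A_n)/B_n$ has a given nondegenerate limit exactly when its
independent counterpart does. He also settled the $L^2$ case under
\eqref{eq:power}. His argument uses convergence along all integers to show
that $B_n$ is regularly varying, and this is what makes an error term in the
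perturbed eigenvalue negligible. It does not describe $S_nf$ when the law of
$f$ is in no domain of attraction, and it does not cover subsequences.

We replace \eqref{eq:power} by
\begin{equation}\label{eq:log}
\sum_{a\in\alpha}m(a)\log^+Df(a)<\infty,
\end{equation}
and prove that, for every $f\notin L^2$ satisfying this condition, the
distribution functions of the two sums become uniformly close. We also show
that \eqref{eq:log} cannot be relaxed. The proofs use martingales and
couplings in place of spectral perturbation theory.

\subsection{Sums of independent random variables}\label{subsec:iid}

Let $Z,Z_0,Z_1,\dots$ be i.i.d.\ with values in $\R^q$, and put
$\Sigma_n=Z_0+\dots+Z_{n-1}$. For $q=1$, we denote by $\D$ the class of laws
of $Z$ for which $(\Sigma_n-A_n)/B_n$ has a nonconstant limit in distribution
for some $A_n\in\R$ and $B_n>0$. We need only two facts on this class
\cite[Section XVII.5]{Fel71}. Every law in $\D$ has a finite moment of some
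positive order. If $L(x)=E(Z^21_{|Z|\le x})$ is unbounded and slowly varying,
then $(\Sigma_n-nE(Z))/b_n\to\boN(0,1)$, where $b_n\to\infty$ satisfies
$b_n^2\sim nL(b_n)$.

Suppose that $E|Z|^2=\infty$. The size of the fluctuations of $\Sigma_n$ is
governed by
\[
H(B)=E\min(1,|Z|^2/B^2),\qquad B>0.
\]
This function is positive, continuous and nonincreasing, and tends to $0$ at
infinity. The function $B^2H(B)$ is nondecreasing and tends to infinity.

\begin{definition}
A sequence $B_n>0$ is \emph{admissible} if $\sup_n nH(B_n)<\infty$.
\end{definition}

An admissible sequence tends to infinity, and therefore
\begin{equation}\label{eq:superdiff}
\frac{B_n^2}{n}=\frac{B_n^2H(B_n)}{nH(B_n)}\to\infty .
\end{equation}
If $B_n$ is only given along a subsequence, with $nH(B_n)$ bounded, it can be
completed to an admissible sequence.

We will use two classical theorems. The first one is Esseen's concentration
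inequality \cite{Ess68}. The second one is due to Skorokhod, see
\cite[Theorem 16.14]{Kal02}.

\begin{thm}\label{thm:esseen}
There is an absolute constant $C$ such that, for $q=1$, $n\ge1$ and $B>0$,
\[
\sup_{x\in\R}P(x\le\Sigma_n\le x+B)\le
C\bigl(nE\min(1,(Z_0-Z_1)^2/B^2)\bigr)^{-1/2}.
\]
\end{thm}

\begin{thm}\label{thm:skorokhod}
If $n_j\to\infty$ and $(\Sigma_{n_j}-A_j)/B_j$ converges in distribution to
$W$, then $W$ is infinitely divisible, and the processes
$t\mapsto(\Sigma_{\lfloor n_jt\rfloor}-\lfloor n_jt\rfloor A_j/n_j)/B_j$
converge in distribution, for the $J_1$ topology on $D([0,\infty),\R^q)$, to
the L\'evy process distributed as $W$ at time $1$.
\end{thm}

\subsection{The comparison theorem for Gibbs-Markov maps}

Let $m$ be a Borel probability measure on a bounded metric space $(X,d)$. A
map $T$ preserving $m$ is \emph{Gibbs-Markov} for a countable partition
$\alpha$ into sets of positive measure if the following conditions hold once
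a null set has been removed.
\begin{enumerate}
\item Each $a\in\alpha$ is mapped invertibly onto a union of elements of
$\alpha$.
\item $\inf_{a\in\alpha}m(Ta)>0$.
\item For some $\gamma\in(0,1)$, we have $d(x,y)\le\gamma\,d(Tx,Ty)$ whenever
$x$ and $y$ lie in the same element of $\alpha$.
\item The inverse $g$ of the jacobian of $T$ satisfies
$|g(x)/g(y)-1|\le Cd(Tx,Ty)$ for all such $x,y$.
\end{enumerate}
Condition (2) is the one used in \cite{AD01a,KPZ18}. It is weaker than the big
image and preimage property assumed in \cite{Gou10}. We always take $T$ to be
mixing. Integrals without a specified measure are taken with respect to $m$.

\begin{thm}\label{thm:main}
Let $T$ be a mixing Gibbs-Markov map, and let $f:X\to\R$ satisfy
\eqref{eq:log}.

If $f\in L^2$, put $\tilde f=f-\int f$. The series
$\sigma^2=\int\tilde f^2+2\sum_{k\ge1}\int\tilde f\cdot\tilde f\circ T^k$
converges absolutely, and one of the following holds.
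\begin{itemize}
\item $\sigma^2>0$, and $S_n\tilde f/\sqrt n$ converges in distribution to
$\boN(0,\sigma^2)$.
\item $\sigma^2=0$, and $\tilde f=u-u\circ T$ almost everywhere for a bounded
function $u$. In this case $S_n\tilde f$ converges in distribution to the
difference of two independent copies of $u$.
\end{itemize}

If $f\notin L^2$, let $\Sigma_n$ be a sum of $n$ independent copies of $f$.
Then
\begin{equation}\label{eq:kolmogorov}
\sup_{x\in\R}\bigl|m(S_nf\le x)-P(\Sigma_n\le x)\bigr|\to0
\quad\text{as }n\to\infty .
\end{equation}
\end{thm}

The distance in \eqref{eq:kolmogorov} is unchanged by centering and scaling.
Hence $(S_nf-A_n)/B_n$ and $(\Sigma_n-A_n)/B_n$ have the same limits in
distribution along any subsequence, for any $A_n$ and $B_n$. For the whole
sequence, this is the conclusion of \cite[Theorem 1.5]{Gou10}. In particular,
under \eqref{eq:log}, the sums $S_nf$ can be normalized to have a
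nondegenerate limit if and only if the law of $f$ is in $\D$.

Outside $\D$, \eqref{eq:kolmogorov} transfers to $S_nf$ the theory of domains
of partial attraction, the merging theorems for semistable laws, and the limit
theorems under nonlinear increasing normalizations. Semistable limits were
obtained by Coates, Holland and Terhesiu \cite{CHT19} for maps with a
Gibbs-Markov induced map, under a log-periodicity assumption on the tails.

\begin{rmk}
Consider the Gauss map with a symbolic metric, and $f(x)=\exp(x^{-b})$ with
$0<b<1$. The $k$-th element of the partition has measure of order $k^{-2}$,
and $\log Df$ is of order $k^b$ on it. Thus \eqref{eq:kolmogorov} holds,
although \eqref{eq:power} fails and the law of $f$ is not in $\D$.
\end{rmk}

The next theorem shows that \eqref{eq:log} is the exact threshold. By a
\emph{Bernoulli shift} we mean the shift on $\alpha^\N$, with $\alpha$
countable, endowed with a stationary product measure charging every letter and
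with the metric $\gamma^{\min\{k\,:\,x_k\ne y_k\}}$.

\begin{thm}\label{thm:sharp}
\begin{enumerate}
\item Let $T$ be any Bernoulli shift, and let $D:\alpha\to[1,\infty)$ be any
function with $\sum m(a)\log D(a)=\infty$. There exist functions $f_1\in L^2$
and $f_2\notin L^2$ of zero mean, with $Df_i\le D$, and sequences $b_n,B_n$
with $\sqrt n=o(b_n)$ and $b_n=o(B_n)$, such that
\[
S_nf_1/B_n\to\boN(0,1),\qquad S_nf_2/B_n\to\boN(0,1),
\]
whereas the sums $\Sigma_n$ of independent copies of $f_2$ satisfy
$\Sigma_n/b_n\to\boN(0,1)$.
\item There exist a Bernoulli shift and a function $f$ with
$\sum_{a:\,\log Df(a)>t}m(a)=O(1/t)$ such that
$S_nf/\sqrt n\to\boN(0,1)$ and $\int|f|^p=\infty$ for all $p>0$. In
particular, the law of $f$ is not in $\D$.
\end{enumerate}
\end{thm}

So any bound on $Df$ that does not imply \eqref{eq:log} allows both halves of
Theorem~\ref{thm:main} to fail, as well as both implications in Gou\"ezel's
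equivalence. This is a statement on the class of all observables obeying the
bound. We do not claim that \eqref{eq:log} is necessary once the law of $f$ is
prescribed.

\subsection{An invariance principle}

We will deduce \eqref{eq:kolmogorov} from a statement on whole trajectories,
which holds in any dimension.

\begin{thm}\label{thm:coupling}
Let $T$ be a mixing Gibbs-Markov map, and let $f:X\to\R^q$ satisfy
\eqref{eq:log} and $\int|f|^2=\infty$. One can define on the same probability
space a process $(Y_k)_{k\ge0}$ distributed as $(f\circ T^k)_{k\ge0}$ and
independent copies $(Z_k)_{k\ge0}$ of $f$ such that, for every admissible
sequence $B_n$,
\begin{equation}\label{eq:coupling}
\frac1{B_n}\max_{l\le n}\Bigl|\sum_{k<l}(Y_k-Z_k)\Bigr|\to0
\quad\text{in probability.}
\end{equation}
\end{thm}

\begin{cor}\label{cor:functional}
Let $T$ and $f$ be as in Theorem~\ref{thm:coupling}. Let $n_j$ be an
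increasing sequence of integers, $A_j\in\R^q$ and $B_j>0$. Then
$(S_{n_j}f-A_j)/B_j$ converges in distribution to $W$ if and only if
$(\Sigma_{n_j}-A_j)/B_j$ does. In this case, under any probability measure
$\nu\ll m$, the processes
\[
t\mapsto\bigl(S_{\lfloor n_jt\rfloor}f-\lfloor n_jt\rfloor A_j/n_j\bigr)/B_j
\]
converge in distribution, for the $J_1$ topology on $D([0,\infty),\R^q)$, to
the L\'evy process distributed as $W$ at time $1$.
\end{cor}

For non-Gaussian stable limits along the whole sequence, functional
convergence was proved by Tyran-Kami\'nska \cite{TK10} when $f$ is constant on
the elements of $\alpha$, and by Kocheim, P\"uhringer and Zweim\"uller
\cite{KPZ18} when the tail of $Df$ is dominated by that of $|f|$. In the
remark following their main theorem, the latter authors ask whether
\eqref{eq:power} is enough. By Corollary~\ref{cor:functional}, it is.

Approximations in probability such as \eqref{eq:coupling} go back to Major
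\cite{Maj76}. Philipp \cite{Phi80} obtained them for independent or
$\phi$-mixing sequences attracted to a stable law, and de Acosta \cite{dA82}
for convergent independent arrays. Samur \cite{Sam84} gave necessary and
sufficient conditions for the convergence of certain $\phi$- or $\psi$-mixing
arrays to infinitely divisible laws. Such mixing assumptions hold when $f$ is
constant on the elements of $\alpha$, but not in general: if $f$ is injective,
the first term of $(f\circ T^k)$ determines all the others. Moreover,
Theorem~\ref{thm:coupling} assumes neither convergence nor tightness.

In Section~\ref{sec:using}, we derive \eqref{eq:kolmogorov} and
Corollary~\ref{cor:functional} from Theorem~\ref{thm:coupling}.
Section~\ref{sec:estimates} contains the dynamical estimates, the main one
being Lemma~\ref{lem:hannan}. The coupling is built in
Section~\ref{sec:coupling}, and the $L^2$ case is treated in
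Section~\ref{sec:L2}. Theorem~\ref{thm:sharp} is proved in
Appendix~\ref{sec:sharp}.

\section{Using the invariance principle}\label{sec:using}

In this section we take Theorem~\ref{thm:coupling} for granted.

\begin{lem}\label{lem:conc}
If $Z$ is real and $E(Z^2)=\infty$, there exists $C$ such that, for all
$n\ge1$ and $B>0$,
\[
\sup_xP(x\le\Sigma_n\le x+B)\le C(nH(B))^{-1/2}.
\]
\end{lem}

\begin{proof}
Choose $M$ with $P(|Z|\le M)\ge1/2$. If $|Z_0|\ge2M$ and $|Z_1|\le M$, then
$|Z_0-Z_1|\ge|Z_0|/2$. Hence
\[
E\min(1,(Z_0-Z_1)^2/B^2)\ge\tfrac18\bigl(H(B)-4M^2/B^2\bigr).
\]
Since $B^2H(B)\to\infty$, the right side is at least $H(B)/16$ for $B\ge B_0$,
say. For $B\le B_0$, the left side is bounded below by a positive constant,
while $H\le1$. Theorem~\ref{thm:esseen} gives the result.
\end{proof}

\begin{proof}[Proof of \eqref{eq:kolmogorov}]
Fix $K>0$. For large $n$, there exists $B_n$ with $nH(B_n)=K$. The supremum in
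\eqref{eq:kolmogorov} is at most
\[
P\Bigl(\Bigl|\sum_{k<n}(Y_k-Z_k)\Bigr|>B_n\Bigr)
+\sup_xP(x\le\Sigma_n\le x+B_n).
\]
The first term tends to $0$ by Theorem~\ref{thm:coupling}, and the second one
is at most $CK^{-1/2}$. As $K$ is arbitrary, \eqref{eq:kolmogorov} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:functional}]
Assume that one of the two sequences converges. We first check that
$n_jH(B_j)$ is bounded. Let $H_i$ be the function $H$ associated with the
coordinate $f^i$. If $f^i\notin L^2$, the $i$-th coordinate of
$(\Sigma_{n_j}-A_j)/B_j$ converges in distribution, by assumption or by
\eqref{eq:kolmogorov}. Some interval of length $1$ then carries a probability
bounded away from $0$ for large $j$, and Lemma~\ref{lem:conc} shows that
$n_jH_i(B_j)$ is bounded. There is at least one such coordinate, so
$B_j^2/n_j\to\infty$ by \eqref{eq:superdiff}. For the other coordinates, we
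get $n_jH_i(B_j)\le n_j\norm{f^i}_2^2/B_j^2\to0$. Finally $H\le\sum_iH_i$.

For each integer $M\ge1$, we may thus apply \eqref{eq:coupling} at the times
$Mn_j$ with the scales $B_j$. The process in the statement, built from
$(Y_k)$, and the process of Theorem~\ref{thm:skorokhod} differ by a quantity
tending to $0$ in probability, uniformly on $[0,M]$. This proves the
equivalence, and the functional convergence for $\nu=m$.

Let now $\nu=hm$, and fix $l$. Replacing $f\circ T^k$ by $0$ for $k<l$ changes
the process by at most $S_l|f|/B_j$, which tends to $0$. The modified process
is a function of $T^lx$. Its laws under $\nu$ and $m$ therefore differ in
total variation by at most $\norm{\Tr^lh-1}_1$, where $\Tr$ is the transfer
operator. This tends to $0$ as $l\to\infty$, as recalled in
Paragraph~\ref{subsec:distortion}.
\end{proof}

\section{Estimates for Gibbs-Markov maps}\label{sec:estimates}

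In this section, $T$ is a mixing Gibbs-Markov map and $f:X\to\R^q$ satisfies
\eqref{eq:log}. The letter $C$ denotes constants that may change from line to
line.

\subsection{Distortion and oscillations}\label{subsec:distortion}

Let $s(x,y)$ be the first $k\ge0$ for which $T^kx$ and $T^ky$ lie in different
elements of $\alpha$. Since $d\le\diam(X)\gamma^s$, all our assumptions remain
true for the metric $\gamma^s$. From now on we take $d=\gamma^s$.

Let $\alpha_n=\bigvee_{k<n}T^{-k}\alpha$ be the partition into cylinders of
length $n$, and let $\boF_n$ be the $\sigma$-algebra it generates. Together,
the $\boF_n$ generate the Borel $\sigma$-algebra $\boB$. The transfer operator
$\Tr u(x)=\sum_{Ty=x}g(y)u(y)$ satisfies
$\int u\cdot v\circ T=\int\Tr u\cdot v$ and
$(\Tr u)\circ T=E(u\mid T^{-1}\boB)$. Put
$\norm u_\boL=\norm u_\infty+\sup_aDu(a)$. By
\cite[Theorem 1.6]{AD01a}, there exists $\theta<1$ such that
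\begin{equation}\label{eq:gap}
\Bigl\lVert\Tr^ku-\int u\Bigr\rVert_\boL\le C\theta^k\norm u_\boL,\qquad k\ge0.
\end{equation}
By density, $\Tr^ku\to\int u$ in $L^p$ for every $u\in L^p$, $p=1,2$.

Let $g_n=\prod_{k<n}g\circ T^k$. Conditions (2) to (4) give the standard
distortion bounds: for $n\ge1$, $w\in\alpha_n$ and $x,y\in w$,
\begin{equation}\label{eq:distortion}
C^{-1}m(w)\le g_n(x)\le Cm(w),\qquad
|g_n(x)-g_n(y)|\le Cm(w)d(T^nx,T^ny).
\end{equation}
Let $a\in\alpha$ contain $w$. The function $\Tr^n(1_wu)$ equals
$(g_nu)\circ(T^n|_w)^{-1}$ on $T^nw$, which is a union of elements of
$\alpha$, and it vanishes elsewhere. The inverse branch contracts by
$\gamma^n$, and $\sup_w|u|\le m(w)^{-1}\int_w|u|+\gamma^nDu(a)$. Hence
\begin{equation}\label{eq:regul}
\norm{\Tr^n(1_wu)}_\boL\le C\int_w|u|+Cm(w)\gamma^nDu(a).
\end{equation}
Taking $u=1$, summing over cylinders and using \eqref{eq:gap}, we get for
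$A\in\boF_n$, $k\ge0$ and $v\in L^1$
\begin{equation}\label{eq:mixing}
\Bigl|\int_Av\circ T^{n+k}-m(A)\int v\Bigr|\le C\theta^km(A)\norm v_1 .
\end{equation}
In particular, there exists $C_0$ such that
\begin{equation}\label{eq:quasi}
m(A\cap T^{-n}E)\le C_0\,m(A)m(E),\qquad A\in\boF_n,\ E\in\boB.
\end{equation}

Let $R(a)$ be the smallest integer $r\ge1$ with $Df(a)\le\gamma^{-r}$. We also
view $R$ as a function on $X$. Condition \eqref{eq:log} means exactly that
\[
\int R<\infty .
\]
Following \cite{KPZ18}, we control the oscillations of Birkhoff sums by an
exponentially weighted sum. Let
$\Omega_n=\sum_{k<n}\gamma^{\,n-k-R\circ T^k}$. This function is
$\boF_n$-measurable, and
\begin{equation}\label{eq:osc}
\sum_{k<n}|f(T^kx)-f(T^ky)|\le\Omega_n(x)
\quad\text{if $x,y$ are in the same element of }\alpha_n .
\end{equation}

\begin{lem}\label{lem:tight}
The sequence $\Omega_n$ is tight.
\end{lem}

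\begin{proof}
If $R\circ T^k\le M+(n-k)/2$ for all $k<n$, then
$\Omega_n\le\gamma^{-M}\sum_{l\ge1}\gamma^{l/2}$. The remaining set has
measure at most $\sum_{l\ge1}m(R>M+l/2)\le2\int(R-M)^+$, which tends to $0$ as
$M\to\infty$.
\end{proof}

\subsection{Martingale estimates}

We use the martingale method of Gordin \cite{Gor69}, in the form given by
Hannan's criterion \cite{Han73}. Functions called $u$ in this paragraph are
real-valued. The operator $Qu=u-(\Tr u)\circ T$ is the orthogonal projection
of $L^2$ onto $\ker\Tr$, and $\norm{Qu}_2^2=\norm u_2^2-\norm{\Tr u}_2^2$. A
telescoping sum gives, in $L^2$,
\begin{equation}\label{eq:decomp}
u-\int u=\sum_{k\ge0}(Q\Tr^ku)\circ T^k .
\end{equation}
Define
\[
\Lambda(u)=\sum_{k\ge0}\norm{Q\Tr^ku}_2,\qquad
S_n^*u=\max_{l\le n}\Bigl|S_lu-l\int u\Bigr| .
\]
Note that $\Lambda(u)\le\norm u_2+\Lambda(\Tr u)$. If $\Tr v=0$, then
$v\circ T^{n-1},v\circ T^{n-2},\dots,v$ are martingale differences, and Doob's
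inequality gives $\norm{S_n^*v}_2\le3\sqrt n\norm v_2$. Applying this to each
term of \eqref{eq:decomp}, we obtain the known maximal inequality (see for
instance \cite{DMV07})
\begin{equation}\label{eq:maximal}
\norm{S_n^*u}_2\le3\sqrt n\,\Lambda(u).
\end{equation}

The transfer operator needs $R(a)$ iterations to make the restriction of $f$
to $a$ regular. The point of the next lemma is that, by orthogonality, these
iterations cost only a factor $\sqrt{R(a)}$. This is why a first moment of $R$
will be enough.

\begin{lem}\label{lem:hannan}
Let $u\in L^2$ and $\delta>0$ satisfy $Du(a)\le\delta\gamma^{-R(a)}$ for all
$a\in\alpha$. Then
\[
\norm u_1+\Lambda(\Tr u)\le
C\delta+C\sum_{a\in\alpha}\sqrt{R(a)m(a)}\,\norm{1_au}_2,
\]
where $C$ depends only on $T$.
\end{lem}

\begin{proof}
Fix $a$, and write $u_a=1_au$ and $r=R(a)$. We have
$\norm{u_a}_1\le\sqrt{m(a)}\norm{u_a}_2$, which takes care of $\norm u_1$. By
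the Cauchy-Schwarz inequality and \eqref{eq:distortion},
$(\Tr u_a)^2\le\Tr1_a\cdot\Tr(u_a^2)\le Cm(a)\Tr(u_a^2)$. Thus
$\norm{\Tr u_a}_2^2\le Cm(a)\norm{u_a}_2^2$, and
\[
\sum_{k=1}^r\norm{Q\Tr^ku_a}_2
\le\sqrt r\Bigl(\sum_{k=1}^r\bigl(\norm{\Tr^ku_a}_2^2-\norm{\Tr^{k+1}u_a}_2^2\bigr)\Bigr)^{1/2}
\le C\sqrt{r\,m(a)}\,\norm{u_a}_2 .
\]
Summing \eqref{eq:regul} over the cylinders of length $r$ contained in $a$, we
get $\norm{\Tr^ru_a}_\boL\le C\norm{u_a}_1+C\delta m(a)$. Since $Q$ vanishes
on constants, \eqref{eq:gap} yields
\[
\sum_{k>r}\norm{Q\Tr^ku_a}_2\le C\norm{\Tr^ru_a}_\boL
\le C\sqrt{m(a)}\,\norm{u_a}_2+C\delta m(a).
\]
As $u=\sum_au_a$ in $L^2$, we have
$\Lambda(\Tr u)\le\sum_a\Lambda(\Tr u_a)$. The lemma follows.
\end{proof}

\begin{cor}\label{cor:hannan}
Assume $f\notin L^2$, and let $B_n$ be admissible. Let $\phi_n:\R^q\to\R$ be
uniformly Lipschitz functions with $|\phi_n(v)|\le\min(1,|v|)$, and put
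$u_n=\phi_n(f/B_n)$. Then $\sqrt n\norm{u_n}_2$ is bounded, and
\begin{equation}\label{eq:negligible}
\sqrt n\bigl(\norm{u_n}_1+\norm{\Tr u_n}_2+\Lambda(\Tr u_n)\bigr)\to0 .
\end{equation}
Consequently, uniformly in $l\le n$,
\begin{equation}\label{eq:maxtrunc}
\norm{S_l^*u_n}_2\le3\sqrt{l/n}\,\bigl(\sqrt n\norm{u_n}_2+o(1)\bigr).
\end{equation}
\end{cor}

\begin{proof}
We have $n\norm{u_n}_2^2\le nH(B_n)$, which is bounded. Apply
Lemma~\ref{lem:hannan} with $\delta=C/B_n$. Let $A$ be a finite union of
elements of $\alpha$. The function $f$ is bounded on $A$, and
$|u_n|\le|f|/B_n$. Using the Cauchy-Schwarz inequality for the sum over
$a\not\subset A$, we find
\[
\sqrt n\bigl(\norm{u_n}_1+\Lambda(\Tr u_n)\bigr)\le
C_A\frac{\sqrt n}{B_n}+C\Bigl(\int_{X\setminus A}R\Bigr)^{1/2}\sqrt n\norm{u_n}_2 .
\]
The first term tends to $0$ by \eqref{eq:superdiff}. The second one is
uniformly small if $A$ is large. Moreover,
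$\norm{\Tr u_n}_2\le\norm{u_n}_1+\Lambda(\Tr u_n)$ by \eqref{eq:decomp}. This
proves \eqref{eq:negligible}, and \eqref{eq:maxtrunc} follows from
\eqref{eq:maximal}.
\end{proof}

We will apply this corollary to vector-valued functions, one coordinate at a
time.

\subsection{Large values do not cluster}

Write $p(t)=m(|f|>t)$.

\begin{lem}\label{lem:pairs}
There exists a function $\delta(t)$, tending to $0$ as $t\to\infty$, such that
for all $t>1$ and $\ell\ge1$,
\[
\sum_{0\le j<k<\ell}m\bigl(|f\circ T^j|>t,\ |f\circ T^k|>t\bigr)
\le C_0\,\ell p(t)\bigl(\ell p(t-1)+\delta(t)\bigr).
\]
\end{lem}

\begin{proof}
Let $E=\{|f|>t\}$, and let $A_t$ be the union of the elements of $\alpha$ that
meet $E$. Since $f$ is bounded on each element of $\alpha$, the sets $A_t$
decrease to the empty set. Hence $\delta(t)=\int_{A_t}R$ tends to $0$.

For $k\ge1$, let $E_k\in\boF_k$ be the union of the cylinders of length $k$
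that meet $E$. If $R\le k$ on such a cylinder, the oscillation of $f$ on it is
at most $1$. Therefore $E_k\subset\{|f|>t-1\}\cup(A_t\cap\{R>k\})$, and
\eqref{eq:quasi} gives
\[
m(E\cap T^{-k}E)\le C_0\bigl(p(t-1)+m(A_t\cap\{R>k\})\bigr)p(t).
\]
It remains to sum over $1\le k<\ell$ and to use the invariance of $m$.
\end{proof}

\subsection{Independent blocks}

The following lemma combines Berbee's coupling \cite{Ber79} with
Lemma~\ref{lem:tight}.

\begin{lem}\label{lem:blocks}
There exists a sequence $\epsilon_\ell\to0$ with the following property. Let
$I_0,I_1,\dots$ be a finite or infinite family of consecutive nonempty finite
intervals of integers, starting at $0$. One can define on the same probability
space a process $(Y_k)$ distributed as $(f\circ T^k)$ and a process
$(\tilde Y_k)$ such that the blocks $(\tilde Y_k)_{k\in I_j}$ are independent,
each of them is distributed as $(Y_k)_{k\in I_j}$, and
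\[
P\Bigl(\sum_{k\in I_j}|Y_k-\tilde Y_k|>|I_j|^{1/2}\Bigr)\le\epsilon_{|I_j|}
\quad\text{for all }j.
\]
\end{lem}

\begin{proof}
Choose integers $0\le\kappa(\ell)<\ell$ tending to infinity so slowly that
$S_{\kappa(\ell)}|f|/\sqrt\ell\to0$ in probability. Let $x$ have law $m$, and
put $Y_k=f(T^kx)$. Given $j$, write $I_j=[t,t+\ell)$ and
$\kappa=\kappa(\ell)$, and let $w_j\in\alpha_{\ell-\kappa}$ be the cylinder
containing $T^{t+\kappa}x$.

The discrete variables $w_0,\dots,w_{j-1}$ are $\boF_t$-measurable. By
\eqref{eq:mixing}, the conditional law of $w_j$ given these variables is within
$C\theta^\kappa$ of its unconditional law in total variation. Realize a maximal
coupling of these two laws, using a new independent uniform variable. This
gives a variable $\tilde w_j$, distributed as $w_j$, with
$P(\tilde w_j\ne w_j)\le C\theta^\kappa$. It is independent of the family
formed by $w_0,\dots,w_{j-1}$ and the earlier uniform variables. The
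$\tilde w_j$ are therefore independent.

Using again new independent randomness for each $j$, draw $y_j$ according to
$m$ conditioned on $T^{-\kappa}\tilde w_j$. The points $y_j$ are independent
and have law $m$. Put $\tilde Y_{t+k}=f(T^ky_j)$ for $0\le k<\ell$. On the
event $\tilde w_j=w_j$, \eqref{eq:osc} gives
\[
\sum_{k\in I_j}|Y_k-\tilde Y_k|\le
S_\kappa|f|(T^tx)+S_\kappa|f|(y_j)+\Omega_{\ell-\kappa}(T^{t+\kappa}x).
\]
The law of each of these three terms depends only on $\ell$. Each of them is
$o(\sqrt\ell)$ in probability, by the choice of $\kappa$ and
Lemma~\ref{lem:tight}.
\end{proof}

\section{Construction of the coupling}\label{sec:coupling}

This section proves Theorem~\ref{thm:coupling}. We first couple trajectories of
a given length, and then concatenate these couplings.

\subsection{Two probabilistic lemmas}

For a sequence $\xi$ of vectors indexed by an interval $[t,t+\ell)$, let
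$|\xi|_*=\max_{l\le\ell}|\xi_t+\dots+\xi_{t+l-1}|$. For two random sequences
with the same index set, let
\[
\pi(\xi,\xi')=\inf E\min(1,|\xi-\xi'|_*),
\]
where the infimum is over all couplings. This is a distance between their
laws, bounded by the total variation distance. Write $\xi\oplus\zeta$ for the
sum of independent copies of $\xi$ and $\zeta$. Then
\begin{equation}\label{eq:oplus}
\pi(\xi\oplus\zeta,\xi'\oplus\zeta')\le\pi(\xi,\xi')+\pi(\zeta,\zeta').
\end{equation}

\begin{lem}\label{lem:tv}
Let $\xi,\xi'$ be finite random sequences such that $\xi_k$ and $\xi'_k$ have
the same law for each $k$. The total variation distance between the laws of
$\xi$ and $\xi'$ is at most
\[
3\sum_{j<k}\bigl(P(\xi_j\ne0,\xi_k\ne0)+P(\xi'_j\ne0,\xi'_k\ne0)\bigr).
\]
\end{lem}

\begin{proof}
Let $A$ be a Borel set of sequences, and put $\Phi=1_A-1_A(0)$. Let $\xi^{(k)}$
be obtained from $\xi$ by replacing all terms but the $k$-th by $0$, and let
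$N$ be the number of nonzero terms of $\xi$. Then
\[
\Bigl|\Phi(\xi)-\sum_k\Phi(\xi^{(k)})\Bigr|\le(N+1)1_{N\ge2}\le3\binom N2 .
\]
The same holds for $\xi'$, and the expectation of $\sum_k\Phi(\xi^{(k)})$
depends only on the laws of the individual terms.
\end{proof}

The second lemma says that rare jumps can be made independent of a sequence
whose sums vary little on each block.

\begin{lem}\label{lem:separate}
Let $U,J$ be random sequences indexed by an interval, which is divided into
$N$ subintervals. Denote their restrictions to these subintervals by $U^i,J^i$.
Assume that the $N$ pairs $(U^i,J^i)$ are independent, and that
$P(J^i\ne0)\le\lambda/N\le1/2$ for all $i$. Then, for any $\eta>0$,
\[
\pi(U+J,U\oplus J)\le4\lambda\eta+6\sum_iP(|U^i|_*>\eta).
\]
\end{lem}

\begin{proof}
Let $\bar U^i$ have the law of $U^i$ conditioned on $J^i=0$, these variables
being independent of each other and of $(U,J)$. Put $\hat U^i=U^i$ if $J^i=0$,
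and $\hat U^i=\bar U^i$ otherwise. Whatever the value of $J^i$, the conditional
law of $\hat U^i$ is that of $\bar U^i$. Hence the concatenation $\hat U$ is
independent of $J$, and \eqref{eq:oplus} gives
\[
\pi(U+J,U\oplus J)\le\pi(U+J,\hat U+J)+\pi(\hat U,U)
\le2E\min(1,|U-\hat U|_*).
\]
If all the $|U^i|_*$ and $|\bar U^i|_*$ are at most $\eta$, then
$|U-\hat U|_*\le2\eta\,\#\{i:J^i\ne0\}$, and this bound has expectation at most
$2\lambda\eta$. Since $P(|\bar U^i|_*>\eta)\le2P(|U^i|_*>\eta)$, the
complementary event has probability at most $3\sum_iP(|U^i|_*>\eta)$.
\end{proof}

\subsection{Trajectories of a given length}

\begin{prop}\label{prop:fixed}
Let $f$ be as in Theorem~\ref{thm:coupling}, and let $B_n$ be admissible. Let
$Y=(f\circ T^k)_{k<n}$, and let $Z=(Z_k)_{k<n}$ consist of independent copies
of $f$. Then $\pi(Y/B_n,Z/B_n)\to0$ as $n\to\infty$.
\end{prop}

As is usual for such results \cite{DR78,TK10}, we treat the values of $f$
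separately according to their size. For the smallest ones we use the martingale
invariance principle \cite[Theorem 7.1.4]{EK86}, in the following form.
Consider, for each $n$, a sequence of $n$ martingale differences in $\R^q$,
bounded by a constant that tends to $0$ with $n$. Suppose that, for each
$t\in[0,1]$, the quadratic covariation matrix of the first $\lfloor nt\rfloor$
terms tends to $t\Gamma$ in probability. Then the polygonal line of the partial
sums converges in distribution in $C([0,1],\R^q)$ to a Brownian motion with
covariance $\Gamma$.

\begin{proof}
It is enough to show that every subsequence has a further subsequence along
which the conclusion holds. We extract subsequences without changing the
notation. Let $K=\sup nH(B_n)$ and $F_n=f/B_n$. Put
$\chi(t)=\min(1,(2-t)^+)$ and $\tau_r(v)=\chi(|v|/r)v$. The map $\tau_r$ is
$3$-Lipschitz, satisfies $|\tau_r(v)|\le\min(r,|v|)$, and fixes $v$ exactly
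when $|v|\le r$.

For $r\le1$, the quantity $G_n(r)=n\int|F_n|^21_{|F_n|\le r}$ is at most $K$.
We may assume that it converges to a limit $G(r)$ for each
$r\in\{1,\frac12,\frac14,\dots\}$. Let $G(0)=\lim_{r\to0}G(r)$. Choose $r_n\le1$
tending to $0$ so slowly that $G_n(r_n)\to G(0)$, and put
$\zeta_n=\tau_{r_n}(F_n)$. Since $n\norm{\zeta_n}_2^2\le K$, we may also assume
that $n\int\zeta_n^i\zeta_n^j\to\Gamma_{ij}$ for all coordinates $i,j$.

Fix $r\in\{\frac12,\frac14,\dots\}$, and take $n$ so large that $r_n\le r$. For
a sequence $\xi=(\xi_k)_{k<n}$, define
\begin{align*}
U(\xi)_k&=\tau_{r_n}(\xi_k/B_n)-\int\zeta_n,\\
V(\xi)_k&=(\tau_r-\tau_{r_n})(\xi_k/B_n)-\int(\tau_r-\tau_{r_n})(F_n),\\
J(\xi)_k&=\xi_k/B_n-\tau_r(\xi_k/B_n).
\end{align*}
The sequence $\xi/B_n$ is the sum of $U(\xi)$, $V(\xi)$, $J(\xi)$ and a
constant sequence that does not depend on $\xi$.

\smallskip
\emph{Step 1: intermediate values.} We have
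$|(\tau_r-\tau_{r_n})(v)|\le|v|1_{r_n<|v|\le2r}$. By \eqref{eq:maxtrunc} for $Y$
and Doob's inequality for $Z$,
\begin{equation}\label{eq:medium}
\limsup_n\bigl(E|V(Y)|_*+E|V(Z)|_*\bigr)\le C\,(G(2r)-G(0))^{1/2},
\end{equation}
where $C$ does not depend on $r$.

\smallskip
\emph{Step 2: small values.} We claim that the polygonal lines of the partial
sums of $U(Y)$ and of $U(Z)$ both converge to a Brownian motion $(W_t)$ with
covariance $\Gamma$.

The terms of $U(Z)$ are independent, centered and bounded by $2r_n$. Their
covariance matrix, multiplied by $n$, tends to $\Gamma$, because
$n|\int\zeta_n|^2\to0$ by \eqref{eq:negligible}. The entries of the quadratic
covariation have variance $O(r_n^2)$. The claim for $U(Z)$ follows.

For $U(Y)$, write
$\zeta_n-\int\zeta_n=Q\zeta_n+(\Tr\zeta_n-\int\zeta_n)\circ T$. The partial
sums of the last term tend to $0$ uniformly, in $L^2$, by \eqref{eq:maximal} and
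\eqref{eq:negligible}. The variables $(Q\zeta_n)\circ T^{n-k}$, $1\le k\le n$,
are martingale differences bounded by $2r_n$. To compute their quadratic
covariation, put $u_n=\zeta_n^i\zeta_n^j$. By \eqref{eq:negligible},
\[
n\norm{Q\zeta_n^i\cdot Q\zeta_n^j-u_n}_1\le
2n\norm{\zeta_n}_2\norm{\Tr\zeta_n}_2\to0 .
\]
Corollary~\ref{cor:hannan} also applies to $u_n$, and
$\sqrt n\norm{u_n}_2\le r_n\sqrt K\to0$. Hence $S_n^*u_n\to0$ in $L^2$, while
$n\int u_n\to\Gamma_{ij}$. The quadratic covariation of the first
$\lfloor nt\rfloor$ terms thus tends to $t\Gamma$, and the martingale converges
to $(W_t)$. The time reversal $w\mapsto w(1)-w(1-\cdot)$ is continuous and
preserves the law of $(W_t)$, so the claim is proved.

\smallskip
\emph{Step 3: independent blocks.} Put $\lambda=2K/r^2$, and fix an integer
$N\ge2\lambda$. For $n\ge N$, cut $[0,n)$ at the points $\lfloor in/N\rfloor$
into $N$ intervals, of length at most $2n/N$. Let $\tilde Y$ be given by
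Lemma~\ref{lem:blocks} for these intervals. By \eqref{eq:superdiff},
$B_n^{-1}\sum_{k<n}|Y_k-\tilde Y_k|$ tends to $0$ in probability. Since the
truncations are uniformly Lipschitz,
\begin{equation}\label{eq:tilde}
|U(Y)-U(\tilde Y)|_*+|J(Y)-J(\tilde Y)|_*\to0\quad\text{in probability.}
\end{equation}
By Step 2, the polygonal lines of $U(\tilde Y)$ and $U(Z)$ have the same limit
in distribution. As $|\cdot|_*$ is the uniform norm of the polygonal line, the
Skorokhod representation theorem gives
\begin{equation}\label{eq:small}
\pi(U(\tilde Y),U(Z))\to0 .
\end{equation}

\smallskip
\emph{Step 4: large values.} The term $J(\xi)_k$ is nonzero exactly when
$|\xi_k|>rB_n$. For $0<c\le1$, we have $p(cB_n)\le H(B_n)/c^2\le K/(nc^2)$. If
$\ell$ is the length of one of the blocks and $n$ is large, it follows that
\[
\ell p(rB_n)\le\lambda/N,\qquad \ell p(rB_n-1)\le\ell p(rB_n/2)\le4\lambda/N .
\]
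By Lemmas~\ref{lem:pairs} and~\ref{lem:tv}, the restrictions of $J(\tilde Y)$
and $J(Z)$ to this block are at total variation distance at most
$C(\lambda/N)(\lambda/N+\delta(rB_n))$. Both sequences have independent blocks.
Therefore
\begin{equation}\label{eq:large}
\limsup_n\pi(J(\tilde Y),J(Z))\le C\lambda^2/N .
\end{equation}

\smallskip
\emph{Step 5: conclusion.} Let $\xi$ be $\tilde Y$ or $Z$, and let $\eta>0$. The
convergence to Brownian motion shows that, for each block,
\[
\limsup_nP(|U(\xi)^i|_*>\eta)\le P\Bigl(\sup_{t\le1/N}|W_t|\ge\eta\Bigr)
\le\frac C{N^2\eta^4}.
\]
Lemma~\ref{lem:separate} then gives
\begin{equation}\label{eq:separate}
\limsup_n\pi\bigl(U(\xi)+J(\xi),\,U(\xi)\oplus J(\xi)\bigr)
\le4\lambda\eta+\frac C{N\eta^4}.
\end{equation}
We now remove $V(Y)$ and $V(Z)$ by \eqref{eq:medium}, replace $Y$ with
$\tilde Y$ by \eqref{eq:tilde}, and pass to independent sums by
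\eqref{eq:separate}. The two independent sums are compared by \eqref{eq:oplus},
\eqref{eq:small} and \eqref{eq:large}. This yields
\[
\limsup_n\pi(Y/B_n,Z/B_n)\le
C\,(G(2r)-G(0))^{1/2}+8\lambda\eta+\frac C{N\eta^4}+\frac{C\lambda^2}N .
\]
Let $N\to\infty$, then $\eta\to0$, and finally $r\to0$.
\end{proof}

\subsection{A single coupling for all times}

We concatenate the previous couplings along blocks of geometrically growing
length, in the manner of \cite{Maj76,Phi80}.

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
For each integer $K\ge1$, Proposition~\ref{prop:fixed} applies to a sequence
satisfying $nH(B_n)=K$ for large $n$. Letting $K$ grow slowly with $n$, we
obtain a sequence $\beta_n>0$ such that, with the notation of this proposition,
\begin{equation}\label{eq:diagonal}
nH(\beta_n)\to\infty,\qquad\pi(Y/\beta_n,Z/\beta_n)\to0 .
\end{equation}

Apply Lemma~\ref{lem:blocks} to the intervals $I_j=[2^j-1,2^{j+1}-1)$, $j\ge0$.
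This defines $(Y_k)$ and $(\tilde Y_k)$. For each $j$, choose a coupling that
realizes the distance in \eqref{eq:diagonal} for $n=2^j$ up to an error
$2^{-j}$. Use it to generate $(Z_k)_{k\in I_j}$ from $(\tilde Y_k)_{k\in I_j}$
and a new independent uniform variable. The blocks of $\tilde Y$ are
independent, so the $Z_k$ are independent copies of $f$. The error
$e_j=|(Y_k-Z_k)_{k\in I_j}|_*$ satisfies
\begin{equation}\label{eq:ej}
P(e_j>\beta_{2^j}+2^{j/2})\to0 .
\end{equation}

Let now $B_n$ be any admissible sequence, with $nH(B_n)\le K$. Define $j_n$ by
$2^{j_n}\le n<2^{j_n+1}$. Fix $i\ge1$, and put $l=2^{j_n-i}-1\le2^{-i}n$. The
maximum in \eqref{eq:coupling} is at most
\begin{equation}\label{eq:twoparts}
|(Y_k-Z_k)_{k<l}|_*+\sum_{j=j_n-i}^{j_n}e_j .
\end{equation}
For $j_n-i\le j\le j_n$ and $\epsilon\in(0,1)$, we have
$2^jH(\epsilon B_n)\le K/\epsilon^2$. Since $H$ is nonincreasing,
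\eqref{eq:diagonal} forces $\beta_{2^j}<\epsilon B_n$ when $n$ is large. With
\eqref{eq:superdiff} and \eqref{eq:ej}, this shows that the sum of the $e_j$ in
\eqref{eq:twoparts} is $o(B_n)$ in probability.

Outside an event of probability at most $2lp(B_n)\le2^{1-i}K$, the map $\tau_1$
fixes $Y_k/B_n$ and $Z_k/B_n$ for all $k<l$. The variables $\tau_1(Y_k/B_n)$
and $\tau_1(Z_k/B_n)$ have the same mean. By \eqref{eq:maxtrunc} and Doob's
inequality, the $L^2$ norm of
$|(\tau_1(Y_k/B_n)-\tau_1(Z_k/B_n))_{k<l}|_*$ is thus at most $C2^{-i/2}$, with
$C$ independent of $i$ and $n$. As $i$ is arbitrary, \eqref{eq:coupling}
follows.
\end{proof}

\section{The square integrable case}\label{sec:L2}

We now complete the proof of Theorem~\ref{thm:main}. Let $f\in L^2$ be
real-valued and satisfy \eqref{eq:log}. We may assume $\int f=0$.

\subsection{The central limit theorem}

By Lemma~\ref{lem:hannan} and the Cauchy-Schwarz inequality,
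\[
\Lambda(f)\le\norm f_2+C+C\Bigl(\int R\Bigr)^{1/2}\norm f_2<\infty .
\]
This is Hannan's condition, and we recall how it gives the central limit
theorem. Put $v_k=Q\Tr^kf$ and $v=\sum_kv_k\in\ker\Tr$. By \eqref{eq:decomp}
and orthogonality, $\int f\cdot f\circ T^j=\sum_k\int v_kv_{k+j}$. The series
defining $\sigma^2$ therefore converges absolutely, and
$\sigma^2=\norm v_2^2$. Moreover,
\[
\norm{S_nf-S_nv}_2\le\sum_k\norm{S_n(v_k\circ T^k)-S_nv_k}_2
=\sum_k\sqrt{2\min(n,k)}\,\norm{v_k}_2=o(\sqrt n).
\]
Hence $\norm{S_nf}_2^2/n\to\sigma^2$, and the central limit theorem for
stationary ergodic martingale differences gives
$S_nf/\sqrt n\to\boN(0,\sigma^2)$.

\subsection{Vanishing variance}

Under \eqref{eq:power}, correlations decay exponentially, so that $\sigma^2=0$
makes $S_nf$ bounded in $L^2$ \cite{Gou10}. We have no such rate under
\eqref{eq:log}. We use instead the filtration $(\boF_n)$.

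\begin{lem}\label{lem:degenerate}
If $\sigma^2=0$, the sequence $S_nf$ is tight.
\end{lem}

\begin{proof}
For $0\le j\le n$, write $E(S_nf\mid\boF_j)=S_jf+e_{j,n}$. Applying
\eqref{eq:osc} to the first $j$ terms of $S_nf$ and \eqref{eq:mixing} to the
others, we get $|e_{j,n}|\le\Omega_j+C\norm f_1$.

Fix $\ell\ge1$, and take $n=N\ell$. The $N$ increments
\[
E(S_nf\mid\boF_{j+\ell})-E(S_nf\mid\boF_j)
=(S_\ell f)\circ T^j+e_{j+\ell,n}-e_{j,n},
\]
for $j=0,\ell,\dots,(N-1)\ell$, are orthogonal. Their squared norms add up to
at most $\norm{S_{N\ell}f}_2^2=o(N)$. If $N$ is large, one of them has norm at
most $1$. By invariance of $m$, it follows that for all $t>0$
\[
m\bigl(|S_\ell f|>3t+2C\norm f_1\bigr)\le t^{-2}+2\sup_jm(\Omega_j>t).
\]
The right side does not depend on $\ell$, and it tends to $0$ as $t\to\infty$
by Lemma~\ref{lem:tight}.
\end{proof}

For a mixing probability preserving map, a function with tight Birkhoff sums is
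of the form $u-u\circ T$ with $u$ measurable. This is a theorem of Schmidt
\cite{Sch77}; see \cite{AW00} for noninvertible maps. Since
$S_nf=u-u\circ T^n$, mixing then gives the limit law stated in
Theorem~\ref{thm:main}. It only remains to see that $u$ is bounded. The next
lemma adapts the density argument of Liv\v{s}ic theory, which is used in
\cite{Gou06} under the assumption $\sum m(a)Df(a)<\infty$.

\begin{lem}
If $f$ satisfies \eqref{eq:log} and $f=u-u\circ T$ almost everywhere with $u$
measurable, then $u$ is essentially bounded.
\end{lem}

\begin{proof}
Choose $\boF_n$-measurable functions $u_n$ converging to $u$ in measure. Put
$E_n=\{|u-u_n|>1\}$, and take positive numbers $\epsilon_n\to0$ with
$m(E_n)\le\epsilon_n^2$. By Lemma~\ref{lem:tight}, there exists $M$ such that
\[
\sup_nm(\Omega_n>M)<\frac1{2C_0},\qquad
m(|u|>M)<\frac12\inf_{a\in\alpha}m(Ta).
\]
Call $w\in\alpha_n$ good if $\Omega_n\le M$ on $w$ and
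$m(w\cap E_n)\le\epsilon_nm(w)$. The union $A_n$ of the other cylinders has
measure at most $m(\Omega_n>M)+\epsilon_n$, which is less than $1/C_0$ for
large $n$.

Let $b\in\alpha$, and let $n$ be large. By \eqref{eq:quasi},
$m(A_n\cap T^{-n}b)<m(b)$. Some good cylinder $w$ thus meets $T^{-n}b$ in a set
of positive measure, and then $b\subset T^nw$. By \eqref{eq:osc}, the essential
oscillation of $u\circ T^n=u-S_nf$ on $w\setminus E_n$ is at most $M+2$. The
same bound holds for $u$ on $T^n(w\setminus E_n)$. By \eqref{eq:distortion},
this set covers $T^nw$ up to measure $C\epsilon_n$. As
$m(T^nw)\ge\inf_am(Ta)$, it meets $\{|u|\le M\}$ in a set of positive measure
when $n$ is large. Consequently,
\[
m\bigl(b\cap\{|u|>2M+2\}\bigr)\le C\epsilon_n .
\]
Letting $n\to\infty$, we get $|u|\le2M+2$ almost everywhere on each
$b\in\alpha$.
\end{proof}

\appendix

\section{Optimality of the logarithmic condition}\label{sec:sharp}

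This appendix proves Theorem~\ref{thm:sharp}. In both examples, $f(x)$ depends
on the first $R(x_0)+1$ letters of $x$, where $R$ is not integrable. A given
letter is then read by an unbounded number of earlier terms of the Birkhoff
sum. These terms amplify its contribution in the first example, and cancel it
in the second.

\begin{proof}[Proof of the first part of Theorem~\ref{thm:sharp}]
Let $R(a)=\lfloor\log D(a)/|\log\gamma|\rfloor$, so that
$\sum m(a)R(a)=\infty$. Choose disjoint finite sets $F_j\subset\alpha$,
$j\ge1$, with $\mu_j=\sum_{a\in F_j}m(a)R(a)\ge1$. Define $h=1/(j\mu_j)$ on
$F_j$, and $h=0$ on the remaining letters. Then
\[
0\le h\le1,\qquad E(hR)=\infty,\qquad E(h^2R)<\infty .
\]
For $k\ge1$, put $h_k=h1_{R\ge k}$ and $\beta_k=E(h_k)$. The sequence $\beta_k$
is nonincreasing and square summable, and $t_n=\beta_1+\dots+\beta_n$ tends to
infinity. Let $\psi:\alpha\to\R$ be bounded, with mean $0$ and variance $1$,
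and define
\[
f_1(x)=\sum_{k\ge1}h_k(x_0)\psi(x_k).
\]
The terms are orthogonal, so $f_1$ has mean $0$ and
$\norm{f_1}_2^2=E(h^2R)$. Suppose that $x$ and $y$ start with the letter $a$
and first differ at the index $l$. Then
$|f_1(x)-f_1(y)|\le2\norm\psi_\infty(R(a)-l+1)^+$. Since $(j+1)\gamma^j$ is
bounded for $j\ge0$, we get $Df_1(a)\le C\gamma^{-R(a)}\le CD(a)$. We may
ignore the constant $C$, by dividing all functions and normalizations by it at
the end.

Write $f_1=f'+f''$, where $f'(x)=\sum_k\beta_k\psi(x_k)$. The variables
$(h_k(x_i)-\beta_k)\psi(x_{i+k})$, for $i\ge0$ and $k\ge1$, are pairwise
orthogonal. Hence $\norm{S_nf''}_2^2\le nE(h^2R)$. On the other hand,
\[
S_nf'=\sum_{l\ge1}c_{n,l}\psi(x_l),\qquad
c_{n,l}=\sum_{k=\max(1,l-n+1)}^l\beta_k .
\]
By monotonicity of $\beta_k$, we have $0\le c_{n,l}\le t_n$ for all $l$, and
$c_{n,l}=t_l\ge lt_n/n$ for $l\le n$. Put
$B_n^2=\sum_lc_{n,l}^2\ge nt_n^2/3$. Then $\max_lc_{n,l}/B_n\to0$, and
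Lindeberg's theorem gives $S_nf'/B_n\to\boN(0,1)$. As $\sqrt n=o(B_n)$, we also
have $S_nf_1/B_n\to\boN(0,1)$.

To construct $f_2$, choose letters $a_j$ with $m(a_{j+1})\le m(a_j)/4$. Put
$\phi(a_j)=m(a_j)^{-1/2}$, and $\phi=0$ on the other letters. The function
$\phi$ is integrable, and
\[
L(t)=E(\phi^21_{\phi\le t})=\#\{j:\phi(a_j)\le t\}
\]
is unbounded and satisfies $L(2t)\le L(t)+1$. It is therefore slowly varying,
with $L(t)=O(\log t)$. Taking the letters sparse enough, we can ensure that
$L(n)=o(t_n^2)$. As recalled in Paragraph~\ref{subsec:iid},
\[
\frac1{b_n}\sum_{k<n}\bigl(\phi(x_k)-E(\phi)\bigr)\to\boN(0,1),
\qquad b_n^2\sim nL(b_n).
\]
We have $\sqrt n=o(b_n)$. Moreover $b_n\le n$ for large $n$, whence
$b_n^2=O(nL(n))=o(B_n^2)$.

Let $f_2(x)=f_1(x)+\phi(x_0)-E(\phi)$. Then $Df_2=Df_1$ and $f_2\notin L^2$. In
$S_nf_2/B_n$, the contribution of $\phi-E(\phi)$ is negligible. In
$\Sigma_n/b_n$, the contribution of the independent copies of $f_1$ is
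negligible, since it is $O(\sqrt n/b_n)$ in $L^2$. Both sequences thus converge
to $\boN(0,1)$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:sharp}]
Take $\gamma=1/2$. The letters are triples $x_k=(R_k,L_k,\varepsilon_k)$ with
independent components. Here $\varepsilon_k$ is a uniform sign, and $R_k,L_k$
are integers $\ge2$, with $P(R_k\ge r)=2/r$ for $r\ge2$ and $P(L_k=l)$
proportional to $l^{-3}$.

Say that an index $k\ge0$ is \emph{visible} in $x$ if $R_i<k-i+L_k$ for all
$0\le i<k$. Given $L_k=l$, this event has probability
\[
\prod_{j=1}^k\Bigl(1-\frac2{j+l}\Bigr)=\frac{(l-1)l}{(k+l-1)(k+l)} .
\]
The sum of these numbers over $k\ge0$ is $l$. The expected number of visible
indices is thus $E(L_0)<\infty$, and $u(x)=\sum_{k\text{ visible}}2^{L_k}$ is
finite almost everywhere.

We have $u-u\circ T=2^{L_0}-v$, where $v(x)$ is the sum of $2^{L_k}$ over the
indices $k\ge1$ such that $k-1$ is visible in $Tx$ and $k+L_k\le R_0$. The
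function $v$ depends only on $x_0,\dots,x_{R_0}$, and
$0\le v\le\sum_{k\ge1}2^{R_0-k}=2^{R_0}$. Define
\[
f=\varepsilon_0+2^{L_0}-v .
\]
On the element of $\alpha$ containing $x$, the Lipschitz constant of $f$ is at
most $4^{R_0}$. This gives the required bound on the tail of $\log Df$. On the
event $R_0=2$, which has positive probability and is independent of $L_0$, we
have $f=\varepsilon_0+2^{L_0}$. Hence $\int|f|^p=\infty$ for all $p>0$.
Finally, $S_nf=\sum_{k<n}\varepsilon_k+u-u\circ T^n$, so that
$S_nf/\sqrt n\to\boN(0,1)$.
\end{proof}

\end{document}
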